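\documentclass[oneside]{amsart}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\co}{\colon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Minimality of planes for the Holmes--Thompson area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A21, 52A38, 52A40, 53C60, 49Q15}

\keywords{Holmes--Thompson surface area, convexity, ellipticity, Grothendieck constant}

\begin{abstract}
We find the exact factor by which a planar disc in a normed space
can fail to minimize the Holmes--Thompson area among real chains.
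The same factor bounds from below the area of all spanning surfaces, orientable or not.
It is at least $2\sqrt2/\pi$, with equality only for Euclidean planes,
and it equals 1 exactly for the planes whose unit circle is a polygon with at most eight sides.
We then show that the problem for surfaces is different from the one for real chains:
there is a four-dimensional normed space in which planar discs minimize the
area among orientable surfaces of every genus, although the area density
has no convex extension.
\end{abstract}

\maketitle

\section{Introduction}

Does a region in a two-dimensional plane of a normed space have the least area
among all surfaces with the same boundary? For the Busemann--Hausdorff area it does,
as Burago and Ivanov proved in \cite{BI12} by constructing calibrating forms.
For the other standard notion, the Holmes--Thompson area, such forms need not exist:
Busemann, Ewald and Shephard \cite{BES} found a norm on $\R^4$ whose area density is not convex.
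Nevertheless a planar region is minimal among surfaces parametrized by discs \cite{BI02}.
Whether handles can decrease the area is one of the problems left open in \cite{BI12}.

We prove two things about this problem. First, we solve its version with real coefficients
by computing the best possible lower bound for every normed plane. In particular, no choice of topology
can save as much as ten percent of the area. Second, we prove minimality among orientable
surfaces of arbitrary genus for a class of normed spaces, in some of which calibrations do not exist.
We do not settle the problem for all normed spaces, nor do we treat surfaces of dimension greater than two.

Let us fix the notation. All normed spaces are finite-dimensional and all norms are symmetric.
Let $V$ be a normed space and $B^*\subset V^*$ its dual unit ball.
For a simple 2-vector $\sigma=v_1\wedge v_2$ put
$$
 L_\sigma=\{(F(v_1),F(v_2)):F\in B^*\}\subset\R^2 .
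$$
This set is determined by $\sigma$ up to the action of $SL_2(\R)$.
The \textit{Holmes--Thompson area density} is
$$
 A(\sigma)=\frac1\pi\,|L_\sigma| ,
$$
where $|\cdot|$ applied to a planar set is its Lebesgue measure.
Integrating $A$ gives the area of a Lipschitz surface. The area of a Lipschitz chain
$S=\sum a_iS_i$ with coefficients in $\R$, $\Z$ or $\Z_2$ is $A(S)=\sum|a_i|A(S_i)$.
Compact oriented surfaces are chains over $\Z$, and arbitrary compact surfaces are chains over $\Z_2$.

A \textit{flat disc} is a region in an affine 2-plane bounded by a piecewise smooth Jordan curve.
The area is \textit{semi-elliptic} over a ring if $A(S)\ge A(D)$ for every flat disc $D$
and every chain $S$ over this ring with $\pd S=\pd D$.
The density is \textit{convex} if it extends to a convex function on $\Lambda^2V$.
Convexity is equivalent to semi-ellipticity over $\R$, see \cite{BI04}.

The answer to the real problem is expressed by the following invariant.
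For $\xi,\eta\in\R^2$ we write $\xi\wedge\eta$ for their determinant.

\begin{definition}
A finite real matrix $(b_{ij})$ is \textit{admissible} if $\sum b_{ij}x_iy_j\le1$
whenever all $x_i,y_j$ lie in $[-1,1]$.
For a symmetric convex body $L\subset\R^2$ let
$$
 \gamma(L)=\sup\sum_{i,j}b_{ij}\,\xi_i\wedge\eta_j ,
$$
the supremum being taken over all admissible matrices and all points $\xi_i,\eta_j\in L$.
For a normed plane $X$ with dual unit ball $L$, put
$$
 s(X)=\frac{2\gamma(L)}{|L|}.
$$
\end{definition}

The number $s(X)$ does not depend on the linear coordinates used to identify $X^*$ with $\R^2$.

\begin{theorem}\label{exact}
Let $X$ be a normed plane and $D\subset X$ a flat disc.

(i) If $X$ is a subspace of a normed space $V$, then every Lipschitz chain $S$ in $V$
over $\R$, $\Z$ or $\Z_2$ with $\pd S=\pd D$ satisfies
$$
 A(S)\ge s(X)\,A(D).
$$

(ii) For every $\delta>0$ there are a normed space $V$ containing $X$ and a
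chain $S$ in $V$ with rational coefficients such that $\pd S=\pd D$ and $A(S)\le(s(X)+\delta)A(D)$.
\end{theorem}

\begin{theorem}\label{range}
For every normed plane $X$,
$$
 \frac{2\sqrt2}{\pi}\le s(X)\le1 .
$$
The first inequality is an equality if and only if $X$ is Euclidean.
The second is an equality if and only if the unit ball of $X$ is a polygon with at most eight sides.
\end{theorem}

Thus, in any normed space, a compact surface spanning the boundary of a flat disc $D$ has area at least
$\frac{2\sqrt2}\pi A(D)>0.9\,A(D)$. If the norm of the plane of $D$ is a parallelogram,
hexagon or octagon norm, then $D$ is minimal among all compact surfaces, whatever the ambient space is.

By Theorem \ref{exact}(ii), an argument that applies to real chains cannot give more.
The next theorem goes past this barrier. It uses the fact that a surface covers a typical point
an integer number of times.

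\begin{theorem}\label{integer}
(i) Let $g_1,\dots,g_m$ be linear functions spanning $V^*$, and let $\|\cdot\|_0$ be any norm on $V$.
Then for all sufficiently small $\ep>0$ the Holmes--Thompson area of the norm
\begin{equation}\label{norm}
 \|v\|=\sum_{a=1}^m|g_a(v)|+\ep\|v\|_0
\end{equation}
is semi-elliptic over $\Z$.

(ii) For $V=\R^4$ one can choose $g_1,\dots,g_4$ and $\|\cdot\|_0$ so that the
Holmes--Thompson density of \eqref{norm} is not convex for any $\ep>0$.
\end{theorem}

Hence there is a four-dimensional normed space where the Holmes--Thompson area is semi-elliptic
over $\Z$ but not over $\R$. In this space every flat disc is minimal among orientable surfaces,
while some flat disc taken with a large multiplicity is not.

\begin{remark}
The best general bound that we know of before Theorem \ref{range} is $8/\pi^2\approx0.81$.
It follows from \cite{BI12} together with the planar inequalities of Blaschke--Santal\'o and Mahler.
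For $\ep=0$ the norm \eqref{norm} is hypermetric, and minimality of flat discs follows from
a Crofton formula, see \cite{SW}.
An area functional that is semi-elliptic over $\Z$ without being convex was constructed in \cite{BI04}.
The point of Theorem \ref{integer} is that this happens for the Holmes--Thompson area of a norm.
\end{remark}

\begin{remark}
Our lower bound is obtained by adding up areas of planar projections. This is how \cite{BI12}
treats non-orientable surfaces, and the same device underlies the recent estimates \cite{CLZ,Z}
in Gromov's filling area problem.
The role played below by parallelograms spanned by vectors of signs is a continuous counterpart of
Cossarini's description \cite{C} of filling problems as linear programs on 4-cycles in an injective hull.
Admissible matrices are the Bell inequalities for correlations. The one that gives the constant
$2\sqrt2/\pi$ is the inequality of Clauser, Horne, Shimony and Holt \cite{CHSH},
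and the constant is sharp because of Krivine's computation \cite{K} of the Grothendieck constant of order two.
\end{remark}

Theorems \ref{exact}, \ref{range} and \ref{integer} are proved in Sections \ref{sec-exact},
\ref{sec-range} and \ref{sec-integer} respectively.
Section \ref{sec-remarks} contains some consequences and explains where our method stops.

\section{Proof of Theorem \ref{exact}}
\label{sec-exact}

We begin with a formula for the difference between $|L|/2$ and the sums defining $\gamma(L)$.
Let $L\subset\R^2$ be a symmetric convex body. Let $p\co[0,\ell]\to\pd L$ be a counterclockwise
arc-length parametrization of one half of its boundary, so that $p(\ell)=-p(0)$. Then
$p'(t)\wedge p'(t')\ge0$ for $t<t'$, and
\begin{equation}\label{step}
 p(r)=\frac12\int_0^\ell\sign(r-t)\,p'(t)\,dt .
\end{equation}
Substituting this into $|L|=\int_0^\ell p\wedge p'$ we get
\begin{equation}\label{area}
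 |L|=\iint_{t<t'}p'(t)\wedge p'(t')\,dt\,dt' .
\end{equation}
For polygons this identity is used in \cite{BI12}.

Every point of $L$ has the form $\lambda p(r)$ with $|\lambda|\le1$.
By \eqref{step}, it can therefore be written as $\frac12\int x(t)p'(t)\,dt$,
where $x\co[0,\ell]\to[-1,1]$ is a \textit{monotone} function.
Given an admissible matrix $(b_{ij})$ and points $\xi_i,\eta_j\in L$, let $x_i$ and $y_j$ be
monotone functions representing these points. Define
\begin{equation}\label{kernel}
 w(t,t')=\frac12\sum_{i,j}b_{ij}\bigl(x_i(t)y_j(t')-x_i(t')y_j(t)\bigr).
\end{equation}
This kernel is antisymmetric, and $|w|\le1$ by admissibility.

\begin{lemma}\label{defect}
In the above notation,
$$
 \frac{|L|}2-\sum_{i,j}b_{ij}\,\xi_i\wedge\eta_j
 =\frac12\iint_{t<t'}\bigl(1-w(t,t')\bigr)\,p'(t)\wedge p'(t')\,dt\,dt' .
$$
In particular, $\gamma(L)\le|L|/2$.
\end{lemma}

\begin{proof}
By bilinearity,
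\begin{align*}
 \sum_{i,j} b_{ij}\,\xi_i\wedge\eta_j
 &=\frac14\int_0^\ell\!\!\int_0^\ell\sum_{i,j} b_{ij}x_i(t)y_j(t')\,p'(t)\wedge p'(t')\,dt\,dt'\\
 &=\frac12\iint_{t<t'}w(t,t')\,p'(t)\wedge p'(t')\,dt\,dt' .
\end{align*}
It remains to subtract this from one half of \eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(i)]
Choose a basis $e_1,e_2$ of $X$, put $\sigma_0=e_1\wedge e_2$, and let $L=L_{\sigma_0}$
be the dual unit ball of $X$. In these coordinates $A(D)=|L|\,|D|/\pi$.

Fix an admissible matrix $(b_{ij})$ and points $\xi_i,\eta_j\in L$.
By the Hahn--Banach theorem, $\xi_i$ and $\eta_j$ extend to linear functions $F_i,H_j\in B^*$ on $V$.
Let $G_j=\sum_ib_{ij}F_i$. For a nonzero simple 2-vector $\sigma$ and suitable signs $\ep_j=\pm1$ we have
\begin{equation}\label{pointwise}
 \sum_j|(G_j\wedge H_j)(\sigma)|=\sum_{i,j}b_{ij}\,(F_i\wedge\ep_jH_j)(\sigma)
 \le\gamma(L_\sigma)\le\frac\pi2A(\sigma),
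\end{equation}
where the last step is Lemma \ref{defect}.

Consider the linear map $(G_j,H_j)\co V\to\R^2$. It sends $S$ and $D$ to two planar chains
with the same boundary. Hence the image of $S$ covers almost every point of the image of $D$
with algebraic multiplicity $\pm1$ in the ring of coefficients. By the area formula,
$$
 \int_S|G_j\wedge H_j|\ge|(G_j\wedge H_j)(\sigma_0)|\cdot|D| .
$$
Summing over $j$ and applying \eqref{pointwise} we obtain
$$
 \frac\pi2A(S)\ge|D|\sum_{i,j}b_{ij}\,\xi_i\wedge\eta_j .
$$
Taking the supremum gives $A(S)\ge2\gamma(L)|D|/\pi=s(X)A(D)$.
\end{proof}

For the second part we use the following result from \cite{BI04}; see also \cite{DLY}.
Let $\mu$ be a finite positive measure on the set of unit simple 2-vectors of a Euclidean space,
and suppose that $\sigma_0=\int\sigma\,d\mu$ is a unit simple 2-vector.
Then $\mu$ is a weak limit of weighted Gaussian images of real polyhedral chains,
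each having the same boundary as a unit square in the plane of $\sigma_0$.
(The weighted Gaussian image of a chain is the push-forward of its area measure
by the map assigning to a point the oriented tangent plane.)
We need it in the following form.

\begin{lemma}\label{realize}
Let $\sigma_0=\sigma_1+\dots+\sigma_q$, where all $\sigma_r$ are simple and $\sigma_0\ne0$.
Let $D$ be a flat disc in the plane of $\sigma_0$ and $\delta>0$.
Then there is a chain $S$ with rational coefficients such that $\pd S=\pd D$ and
$$
 \frac{A(S)}{A(D)}\le\frac{A(\sigma_1)+\dots+A(\sigma_q)}{A(\sigma_0)}+\delta .
$$
\end{lemma}

\begin{proof}
For a square and real coefficients, apply the quoted result to the atomic measure
determined by $\sigma_1,\dots,\sigma_q$ and use the continuity of $A$.
The condition on the boundary of a polyhedral chain is a system of linear equations
over $\Z$ in its coefficients, so they can be perturbed to rational ones.
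A general $D$ is a union of small squares and a remainder of arbitrarily small area.
We replace the squares and leave the remainder unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(ii)]
Let $B$ be the unit ball of $X$, and let $L$ and $\sigma_0$ be as above. Fix $\rho>1$
and a symmetric polygon $L_1$ with vertices $\pm\xi_1,\dots,\pm\xi_n$ such that
$L\subset L_1\subset\rho L$. Then $\gamma(L_1)\le\rho^2\gamma(L)$.

Define $I\co X\to\R^n$ by $I(v)=(\xi_1(v),\dots,\xi_n(v))$.
Let $V$ be $\R^n$ with the norm whose unit ball is $\conv\bigl([-1,1]^n\cup I(B)\bigr)$.
Clearly $I$ does not increase the norm. On the other hand, every $\xi\in L$ is a convex combination
of the points $\pm\xi_i$. The same combination of coordinate functions extends $\xi$ and is at most 1
on both $[-1,1]^n$ and $I(B)$. Thus $I$ is an isometric embedding.

The admissible $n\times n$ matrices form the polar body of the convex hull of
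the matrices $(x_iy_j)$, where $x,y\in\{-1,1\}^n$. By the bipolar theorem,
$$
 \xi_i\wedge\xi_j=\sum_r\lambda_r\,x^r_iy^r_j\qquad(1\le i,j\le n)
$$
for some $x^r,y^r\in\{-1,1\}^n$ and $\lambda_r\ge0$ with $\sum\lambda_r\le\gamma(L_1)$.
The numbers on the left are the Pl\"ucker coordinates of $I(e_1)\wedge I(e_2)$, and they are antisymmetric in $i,j$.
Therefore
$$
 I(e_1)\wedge I(e_2)=\sum_r\frac{\lambda_r}2\,x^r\wedge y^r .
$$
The vectors $x^r$ and $y^r$ lie in the unit ball of $V$. Hence $L_{x^r\wedge y^r}\subset[-1,1]^2$ and
$A(x^r\wedge y^r)\le4/\pi$. It follows that
$$
 \sum_rA\Bigl(\frac{\lambda_r}2\,x^r\wedge y^r\Bigr)\le\frac2\pi\rho^2\gamma(L)=\rho^2s(X)A(\sigma_0).
$$
Choosing $\rho$ close to 1 and applying Lemma \ref{realize} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{range}}
\label{sec-range}

Let $L$ be the dual unit ball of $X$. The inequality $s(X)\le1$ is contained in Lemma~\ref{defect}.
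The lower bound comes from octagons.

\begin{lemma}\label{octagon}
For any points $\xi_0,\xi_1,\xi_2,\xi_3\in L$,
$$
 \xi_0\wedge\xi_1+\xi_1\wedge\xi_2+\xi_2\wedge\xi_3+\xi_0\wedge\xi_3\le2\gamma(L).
$$
In particular, a symmetric octagon inscribed in $L$, possibly a degenerate one, has area at most $2\gamma(L)$.
\end{lemma}

\begin{proof}
The left-hand side equals $\xi_0\wedge(\xi_1+\xi_3)+\xi_2\wedge(\xi_3-\xi_1)$.
The corresponding $2\times2$ matrix becomes admissible after division by 2, since
$|y_1+y_3|+|y_3-y_1|\le2$ for $y_1,y_3\in[-1,1]$.
If $\xi_0,\dots,\xi_3,-\xi_0,\dots,-\xi_3$ are the vertices of an octagon listed counterclockwise,
then the left-hand side is its area.
\end{proof}

To find a large octagon we use the averaging argument of Sas \cite{Sas}.

\begin{lemma}\label{sas}
One has $2\gamma(L)\ge\frac{2\sqrt2}\pi|L|$, and equality is possible only if $L$ is an ellipse.
\end{lemma}

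\begin{proof}
Choose coordinates such that $L$ lies in the strip $[-1,1]\times\R$ and meets its boundary
only at $\pm(1,0)$. Parametrize $\pd L$ counterclockwise as $q(t)=(\cos t,y(t))$.
The function $y$ is absolutely continuous, $y(t+\pi)=-y(t)$, and
$$
 |L|=\int_0^{2\pi}y(t)\sin t\,dt .
$$
Put $t_i=t+i\pi/4$. The points $q(t_0),\dots,q(t_7)$ are the vertices of a symmetric octagon of area
$$
 O(t)=\frac12\sum_{i=0}^7y(t_i)(\cos t_{i-1}-\cos t_{i+1})=\frac{\sqrt2}2\sum_{i=0}^7y(t_i)\sin t_i .
$$
The mean value of $O$ is $\frac{2\sqrt2}\pi|L|$, and the inequality follows from Lemma \ref{octagon}.

In the case of equality, $O(t)=2\gamma(L)$ for all $t$. Then Lemma \ref{octagon} shows that $q(t)$ maximizes
the linear function $\xi\mapsto\xi\wedge\bigl(q(t+\frac\pi4)-q(t-\frac\pi4)\bigr)$ on $L$.
So this function vanishes on $q'(t)$, which means that
$$
 \sqrt2\,y'(t)=y(t+\tfrac\pi4)-y(t-\tfrac\pi4)
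$$
almost everywhere. Hence the $k$th Fourier coefficient of $y$ vanishes unless $\sqrt2\,k=2\sin(k\pi/4)$,
that is, unless $|k|\le1$. Therefore $L$ is an ellipse.
\end{proof}

Krivine \cite{K} proved that $\sum b_{ij}\langle u_i,v_j\rangle\le\sqrt2$ for every admissible matrix
and all vectors $u_i,v_j$ in the Euclidean unit disc of $\R^2$.
Since $\xi\wedge\eta$ is the scalar product of $\eta$ with $\xi$ rotated by $\pi/2$,
the unit disc satisfies $\gamma\le\sqrt2$. Together with Lemma \ref{sas}, this proves
the first inequality of the theorem and its equality case.

A polygon and its polar have the same number of sides. If $L$ is a polygon with at most eight sides,
then $s(X)=1$ by Lemma \ref{octagon}. It remains to prove the converse.

\begin{lemma}\label{five}
Let $w$ be the kernel \eqref{kernel}, let $0\le t_0<\dots<t_4\le\ell$, and put $w_{ab}=w(t_a,t_b)$. Then
$$
 w_{01}+w_{12}+w_{23}+w_{34}+w_{04}\le4 .
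$$
\end{lemma}

\begin{proof}
For a function $x$ on $[0,\ell]$, put
$$
 U(x)=x(t_0)-x(t_2)+x(t_4),\qquad W(x)=x(t_1)-x(t_3)+x(t_4).
$$
If $x$ is monotone with values in $[-1,1]$, then $U(x),W(x)\in[-1,1]$. By admissibility,
$$
 \frac12\sum_{i,j}b_{ij}\bigl(U(x_i)W(y_j)-W(x_i)U(y_j)\bigr)\le1 .
$$
Expanding the left-hand side and using the antisymmetry of $w$, we get
$$
 w_{01}+w_{12}+w_{23}+w_{34}+w_{04}-w_{03}-w_{14}-w_{24}\le1 .
$$
The lemma follows since $w\le1$.
\end{proof}

Suppose that $L$ is not a polygon with at most eight sides. Then $\pd L$ has at least five
pairwise non-parallel tangent lines. So there are disjoint intervals $T_0<\dots<T_4$ in $[0,\ell]$,
of the same length $\tau>0$, and a number $c>0$ such that $p'(t)\wedge p'(t')\ge c$
for almost all $t\in T_a$ and $t'\in T_b$ whenever $a<b$.
Averaging Lemma \ref{five} over $T_0\times\dots\times T_4$, we see that the integral of $1-w\ge0$
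over the union of five of the squares $T_a\times T_b$ is at least $\tau^2$.
By Lemma \ref{defect},
$$
 \sum_{i,j}b_{ij}\,\xi_i\wedge\eta_j\le\frac{|L|}2-\frac{c\tau^2}2 .
$$
The numbers $c$ and $\tau$ depend only on $L$. Hence $s(X)<1$, and Theorem \ref{range} is proved.

\section{Proof of Theorem \ref{integer}}
\label{sec-integer}

The only property of the Holmes--Thompson area that we use without proof is
the theorem of Burago and Ivanov \cite{BI02} (see also \cite{I}): in a normed space,
a flat disc has the least area among all smooth surfaces with the same boundary that are parametrized by a disc.
We apply it to graphs of compactly supported Lipschitz maps over a large flat disc, to which it extends by mollification.

Our plan is to show that this theorem holds for every integer chain, up to an error
controlled by the area of the part of the chain that does not look like a graph.
The first term of the norm \eqref{norm} will then pay for this error.

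Equip $V$ with an auxiliary Euclidean structure, and denote by $|\sigma|$ the Euclidean norm of a 2-vector.
Fix a linear surjection $\Pi\co V\to\R^2$ and a number $c>0$. Let $J=\Pi^*(dx_1\wedge dx_2)$.
We call a simple 2-vector $\sigma$, and the corresponding oriented plane, \textit{steep} if $J(\sigma)<c|\sigma|$.
Note that planes projecting with the wrong orientation are steep.
For a chain $S$ over $\Z$, let $\beta(S)$ be the Euclidean area, counted with multiplicity, of the part of $S$
where the oriented tangent plane is steep.

\begin{proposition}\label{graph}
For every norm on $V$ there is a constant $C$, depending also on $\Pi$ and $c$, with the following property.
If the plane of a flat disc $D$ is not steep and $S$ is a Lipschitz chain over $\Z$ with $\pd S=\pd D$, then
$$
 A(S)\ge A(D)-C\beta(S).
$$
\end{proposition}

The proof is a version of the Lipschitz approximation of integral currents,
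familiar from regularity theory. No smallness of slopes is required.

\begin{proof}
The letter $C$ denotes various constants independent of $D$ and $S$.
We may assume that the plane of $D$ contains the origin. Let $\iota\co\R^2\to V$ be the
linear map onto this plane such that $\Pi\circ\iota$ is the identity.
Since the plane is not steep, $\|\iota\|\le C$. The linear map $y=\mathrm{id}-\iota\circ\Pi$
takes values in $\ker\Pi$ and vanishes on $D$. Put $\Delta=\Pi(D)$ and $\beta=\beta(S)$.

Regard $S$ as a Lipschitz map of a disjoint union of oriented triangles.
Let $\nu$ be the push-forward to $\R^2$, by $\Pi\circ S$, of the Euclidean area measure of $S$.
Let $\mu$ be the push-forward of its steep part, so that $\mu(\R^2)=\beta$.
Almost every $x\in\R^2$ has finitely many preimages under $\Pi\circ S$, all with nonzero Jacobian.
Denote by $k(x)$ the number of steep preimages and by $n(x)$ the number of the other ones.
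By the area formula,
$$
 k\,dx\le C\mu,\qquad \nu-\mu\le c^{-1}n\,dx .
$$
The sum of the signs of the Jacobians over the preimages of $x$ equals 1 for almost all $x\in\Delta$
and 0 for almost all $x\notin\Delta$. At the preimages that are not steep the sign is positive.
Hence $n\le1+k$, and therefore
\begin{equation}\label{nu}
 \nu\le C(dx+\mu).
\end{equation}

Define $u\co\R^2\to\ker\Pi$ as the algebraic sum of the heights of the sheets:
$$
 u(x)=\sum_{z:\ \Pi(S(z))=x}\pm\,y(S(z)),
$$
where the sign is that of the Jacobian at $z$. This function is integrable and has compact support.
Let $\varphi$ be a smooth compactly supported function on $\R^2$. We regard $\varphi$ and $x_i$ as functions
on $V$ by means of $\Pi$. The form $\varphi y\,dx_2$ vanishes on $\pd D$, so the Stokes formula gives
$$
 \int_{\R^2}u\,\frac{\pd\varphi}{\pd x_1}\,dx=\int_Sy\,d\varphi\wedge dx_2=-\int_S\varphi\,dy\wedge dx_2 .
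$$
The absolute value of the last integral is at most $C\int|\varphi|\,d\nu$. The other partial derivative is treated
in the same way. Thus $u$ has bounded variation, and \eqref{nu} yields
$$
 |\nabla u|\le C(dx+\mu)
$$
in the sense of measures.

Let $E\subset\R^2$ be the set of Lebesgue points of $u$ at which the Hardy--Littlewood
maximal function of $\mu$ is at most 1. Then $|\R^2\setminus E|\le C\beta$,
and $E$ contains the complement of a large disc.
The maximal function of $|\nabla u|$ is at most $C$ on $E$. Hence the restriction of $u$ to $E$ is $C$-Lipschitz,
see \cite[\S6.6.2]{EG}. Extend it to a $C$-Lipschitz map $\tilde u\co\R^2\to\ker\Pi$.
This map has compact support. Choose a disc $\Delta'$ containing this support and $\Delta$ in its interior,
and let $\Gamma$ be the graph $\iota+\tilde u$ over $\Delta'$. By the theorem of Burago and Ivanov,
\begin{equation}\label{disc}
 A(\Gamma)\ge A(\iota(\Delta')).
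\end{equation}

Now we estimate $A(\Gamma)$ from above. Let $G=\{x\in E:k(x)=0\}$.
Since $k$ is integer-valued and $\int k\le C\beta$, we have $|\R^2\setminus G|\le C\beta$.
Almost every $x\in G\cap\Delta$ has exactly one preimage $z$, and then $S(z)=\iota(x)+\tilde u(x)$.
So the part of $\Gamma$ over $G\cap\Delta$ is contained in the image of $S$ up to a null set,
and its area is at most $A(S)$.
Almost every $x\in G\setminus\Delta$ has no preimages, and then $\tilde u(x)=0$.
So the part of $\Gamma$ over $G\setminus\Delta$ has area at most $A(\iota(\Delta'))-A(D)$.
The remaining part has area at most $C\beta$. Altogether,
$$
 A(\Gamma)\le A(S)+A(\iota(\Delta'))-A(D)+C\beta .
$$
Comparing this with \eqref{disc} proves the proposition.
\end{proof}

Let $A_\ep$ and $A_0$ be the Holmes--Thompson densities of the norms \eqref{norm} and $\|\cdot\|_0$.
The dual unit ball of \eqref{norm} is the Minkowski sum of the segments $[-g_a,g_a]$ and the body $\ep B_0^*$,
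where $B_0^*$ is the dual unit ball of $\|\cdot\|_0$.
Adding a segment $[-g,g]$ to a symmetric convex set $L\subset\R^2$ increases its area by
$4\max_{\xi\in L}g\wedge\xi$. Hence
\begin{equation}\label{expansion}
 \pi A_\ep=4P+4\ep Q+\ep^2\pi A_0 ,
\end{equation}
where
$$
 P(\sigma)=\sum_{a<b}|(g_a\wedge g_b)(\sigma)|,\qquad
 Q(\sigma)=\sum_a\max_{F\in B_0^*}(g_a\wedge F)(\sigma).
$$

\begin{proof}[Proof of Theorem \ref{integer}(i)]
Combining proportional terms in \eqref{norm}, we may assume that the $g_a$ are nonzero and pairwise non-proportional.
Since they span $V^*$, there is $c>0$ such that $P(\sigma)\ge2c|\sigma|$ for all simple $\sigma$.

Let $D$ be a flat disc with orienting 2-vector $\sigma_0$, and let $S$ be a chain over $\Z$ with $\pd S=\pd D$.
Applying to $S$ and $D$ a linear map close to the identity and passing to the limit,
we may assume that $(g_a\wedge g_b)(\sigma_0)\ne0$ for all $a\ne b$.
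Change the signs and the numbering of the $g_a$ so that
$$
 (g_a\wedge g_b)(\sigma_0)>0\qquad\text{for all }a<b .
$$
Let $N(\sigma)$ be the sum of the negative parts of the numbers $(g_a\wedge g_b)(\sigma)$, $a<b$.
Then $N\ge0$, $N(\sigma_0)=0$, and $P-2N=\sum_{a<b}g_a\wedge g_b$ is a form with constant coefficients.
By the Stokes formula,
\begin{equation}\label{Pexcess}
 P(S)-P(D)=2\int_SN .
\end{equation}

Put $\Pi=\bigl(\sum_ag_a,\ \sum_aa\,g_a\bigr)$. For this projection
$$
 J=\sum_{a<b}(b-a)\,g_a\wedge g_b\ge P-mN .
$$
In particular, $\sigma_0$ is not steep. If $\sigma$ is steep, then
$mN(\sigma)\ge P(\sigma)-J(\sigma)\ge c|\sigma|$. Thus \eqref{Pexcess} implies that
$$
 P(S)-P(D)\ge\frac{2c}m\,\beta(S).
$$
Next, choose $F_a\in B_0^*$ realizing the maxima in $Q(\sigma_0)$. The form $\sum g_a\wedge F_a$
is at most $Q$ and agrees with it at $\sigma_0$, so $Q(S)\ge Q(D)$.
Finally, Proposition \ref{graph} applied to $\|\cdot\|_0$ gives $A_0(S)\ge A_0(D)-C\beta(S)$.
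There are only finitely many ways to choose the signs and the numbering,
so $C$ can be taken independent of $D$. By \eqref{expansion},
$$
 \pi\bigl(A_\ep(S)-A_\ep(D)\bigr)\ge\Bigl(\frac{8c}m-\pi C\ep^2\Bigr)\beta(S).
$$
The right-hand side is nonnegative once $\ep^2\le8c/(\pi Cm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}(ii)]
Write $V=\R^2\oplus\R^2$, and let $\sigma_0$ and $\sigma_1$ be the standard unit 2-vectors of the two summands.
A linear function on $V$ is a pair of covectors on $\R^2$.
Denote $e(\theta)=(\cos\theta,\sin\theta)$ and put
$$
 F_i=\bigl(e(i\pi/5),\,e(i\pi/2)\bigr),\qquad i=1,\dots,5,
$$
and $F_6=-F_1$. These functions span $V^*$. Indeed, $F_1+F_3$ and $F_2+F_4$ vanish on the second summand and
are independent on the first one, while $F_1$ and $F_2$ are independent on the second one.
Let $\|v\|_0=\max_i|F_i(v)|$ and
$$
 \omega=\sum_{i=1}^5F_i\wedge F_{i+1}.
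$$
On the first summand, $F_1,\dots,F_5,-F_1,\dots,-F_5$ are the consecutive vertices of a regular decagon.
On nearby planes they are still the consecutive vertices of a convex decagon.
Hence $\pi A_0=\omega$ on all simple 2-vectors near $\sigma_0$.
On the second summand, the convex hull of the $\pm F_i$ is a square of area 2. Thus
$$
 \pi A_0(\sigma_1)=2,\qquad\text{whereas}\qquad\omega(\sigma_1)=4 .
$$

For $a=1,\dots,4$, let $g_a$ be obtained from $F_1$ by rotating both of its components through the angle
$-\pi/2+a/100$. Then for both $\sigma=\sigma_0$ and $\sigma=\sigma_1$ the following holds.
The numbers $(g_a\wedge g_b)(\sigma)$, $a<b$, are positive, and the restriction of $F_1$ is the unique
point of $L_\sigma$ (taken with respect to $\|\cdot\|_0$) at which $g_a\wedge(\cdot)$ is maximal.
These conditions are open in the $g_a$. So we may perturb $g_1,\dots,g_4$ to a basis of $V^*$.

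Consider the form
$$
 \Omega=4\sum_{a<b}g_a\wedge g_b+4\ep\sum_ag_a\wedge F_1+\ep^2\omega .
$$
By \eqref{expansion}, we have $\pi A_\ep=\Omega$ on all simple 2-vectors near $\sigma_0$, and
\begin{equation}\label{violation}
 \pi A_\ep(\sigma_1)=\Omega(\sigma_1)-2\ep^2 .
\end{equation}

Suppose that $\pi A_\ep$ has a convex extension. By homogeneity, a supporting affine function at $\sigma_0$
is a form $\Omega'$ such that $\Omega'\le\pi A_\ep$ on simple 2-vectors, with equality at $\sigma_0$.
Then $\Omega-\Omega'$ is nonnegative on simple 2-vectors near $\sigma_0$ and vanishes at $\sigma_0$.
On the graph of a linear map $T$ from the first summand to the second one,
$\Omega-\Omega'$ takes the value $\lambda(T)+\kappa\det T$, where $\lambda$ is a linear function and $\kappa\in\R$.
This is nonnegative for all small $T$ only if $\lambda=0$ and $\kappa=0$.
Hence $\Omega'=\Omega$, which contradicts \eqref{violation}.
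\end{proof}

\section{Remarks on the general case}
\label{sec-remarks}

\begin{remark}
The proof of Theorem \ref{exact} identifies the convex area lying behind the Holmes--Thompson area.
In every normed space the density
$$
 \sigma\mapsto\frac2\pi\gamma(L_\sigma)=\frac2\pi\sup\sum_{i,j}b_{ij}\,(F_i\wedge H_j)(\sigma)
$$
is convex, being a supremum of linear functions; here $(b_{ij})$ is admissible and $F_i,H_j\in B^*$.
It depends only on the norm restricted to the plane of $\sigma$, and it does not exceed $A$.
By the decomposition found in Section \ref{sec-exact}, it is the largest density with these three properties.

As a consequence, the Holmes--Thompson density of $\ell_\infty^n$ is convex if and only if $n\le4$.
Indeed, for $n\le4$ every $L_\sigma$ has at most eight vertices, so the two densities coincide.
For $n\ge5$, take a plane in $\ell_\infty^5$ whose unit circle is a decagon.
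With $L_1=L$, the proof of Theorem \ref{exact}(ii) takes place in $\ell_\infty^5$ itself, and $s(X)<1$.
\end{remark}

\begin{remark}
The ambient linear structure is not needed in Theorem \ref{exact}(i).
Let $M$ be a compact reversible Finsler surface whose boundary is identified with $\pd D$,
and suppose that the distances in $M$ between boundary points are no less than those in $X$.
Then the functions $\xi_i$ and $\eta_j$ extend from $\pd M$ to 1-Lipschitz functions on $M$.
The same proof shows that the Holmes--Thompson area of $M$ is at least $s(X)A(D)$.
\end{remark}

\begin{remark}
We do not know whether the Holmes--Thompson area is semi-elliptic over $\Z$ in every normed space.
By Theorem \ref{range}, the first case not covered by Theorem \ref{exact} is a plane with a decagon norm.
By Theorem \ref{integer}, the failure of convexity does not by itself produce a counterexample.
What our argument lacks for a general norm is a way to pay for the steep part of a surface.
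The constant in Proposition~\ref{graph} comes from maximal function estimates and is far from optimal,
and we compensate for it only by taking $\ep$ small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BI02}
D.~Burago and S.~Ivanov,
\textit{On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume},
Ann. of Math. (2) \textbf{156} (2002), 891--914.

\bibitem{BI04}
D.~Burago and S.~Ivanov,
\textit{Gaussian images of surfaces and ellipticity of surface area functionals},
Geom. Funct. Anal. \textbf{14} (2004), 469--490.

\bibitem{BI12}
D.~Burago and S.~Ivanov,
\textit{Minimality of planes in normed spaces},
Geom. Funct. Anal. \textbf{22} (2012), 627--638; arXiv:1204.1543.

\bibitem{BES}
H.~Busemann, G.~Ewald and G.~C.~Shephard,
\textit{Convex bodies and convexity on Grassmann cones I--IV},
Math. Ann. \textbf{151} (1963), 1--41.

\bibitem{CLZ}
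L.~Chen, X.~Li and Y.~Zhong,
\textit{A Fourier approach to Gromov's filling area conjecture},
arXiv:2609.08251.

\bibitem{CHSH}
J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt,
\textit{Proposed experiment to test local hidden-variable theories},
Phys. Rev. Lett. \textbf{23} (1969), 880--884.

\bibitem{C}
M.~Cossarini,
\textit{Discrete surfaces with length and area and minimal fillings of the circle},
arXiv:2009.02415.

\bibitem{DLY}
A.~De Rosa, Y.~Lei and R.~Young,
\textit{Construction of fillings with prescribed Gaussian image and applications},
Arch. Ration. Mech. Anal. (2025).

\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy,
\textit{Measure theory and fine properties of functions},
CRC Press, Boca Raton, 1992.

\bibitem{I}
S.~Ivanov,
\textit{Filling minimality of Finslerian 2-discs},
Proc. Steklov Inst. Math. \textbf{273} (2011), 176--190.

\bibitem{K}
J.-L.~Krivine,
\textit{Constantes de Grothendieck et fonctions de type positif sur les sph\`eres},
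Adv. Math. \textbf{31} (1979), 16--30.

\bibitem{Sas}
E.~Sas,
\textit{\"Uber eine Extremumeigenschaft der Ellipsen},
Compositio Math. \textbf{6} (1939), 468--470.

\bibitem{SW}
R.~Schneider and J.~A.~Wieacker,
\textit{Integral geometry in Minkowski spaces},
Adv. Math. \textbf{129} (1997), 222--260.

\bibitem{Z}
R.~Z\"ust,
\textit{Examples of absolutely minimal polyhedral chains in maximum norm spaces},
arXiv:2610.29593.

\end{thebibliography}

\end{document}
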